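\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\Pone}{\#\mathrm{P}_1}
\newcommand{\WF}{\mathrm{WFOMC}}
\newcommand{\Uone}{\mathrm{U}_1}
\newcommand{\PT}{\mathrm{PTIME}}
\newcommand{\Mom}{\mathrm{Moments}}
\newcommand{\Paths}{\mathrm{Paths}}

\begin{document}

\title{A dichotomy for weighted model counting in Markov logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted model counting is known to be in polynomial time for two-variable logic and for the uniform one-dimensional fragment $\Uone$, and to be $\Pone$-hard for certain specially constructed sentences. We determine its complexity for individual Markov logic networks with quantifier-free rules, taking the domain size and the weights as input. For every network over unary and binary symbols, counting with block-constant evidence and fact weights is either in polynomial time or $\Pone$-hard, and a decidable criterion tells which. Over simple graphs no evidence is needed: the partition function is $\Pone$-hard unless every rule count is a polynomial in the numbers of vertices and edges. In particular, counting the graphs with given numbers of vertices, edges and two-edge paths is $\Pone$-complete. We also determine, for all arities, exactly which rules can be freely added to $\Uone$.
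\end{abstract}

\section{Introduction}

Weighted first-order model counting ($\WF$) is the task of summing the weights of all models of a sentence on a given $n$-element domain. One of its main applications is Markov logic \cite{mln}. A \emph{Markov logic network} is a finite list of formulae, called \emph{rules}. Facts and rules carry weights, and the weight of a model contains the weight of a rule as a factor once for every tuple that satisfies the rule. Probabilistic inference amounts to computing the total weight of the models. \emph{Lifted} inference aims to do so in time polynomial in $n$, and the basic question of the area is for which networks this is possible.

Many sufficient conditions are known. Two-variable logic $\mathrm{FO}^2$ is tractable \cite{vdb,skolem}. Kuusisto and Lutz \cite{kl} extended this to $\mathrm{FO}^2$ with a functionality axiom and to the uniform one-dimensional fragment $\Uone$, and Ku\v{z}elka \cite{c2} covered all of two-variable logic with counting. Further results treat $\gamma$-acyclic queries \cite{beame}, classes obtained from lifted inference rules \cite{kazemi}, and tree and order axioms \cite{trees,ordered}. On the negative side, Jaeger \cite{jaeger} derived conditional lower bounds from the theory of spectra, and Beame et al.\ \cite{beame} gave a $\Pone$-complete sentence with three variables. Hard sentences also exist in $\mathrm{FO}^2$ with two linear orders \cite{two} or with a unary function symbol \cite{functions}.

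Each of these lower bounds builds a machine into a sentence. This suffices for classifying \emph{fragments}, such as the prefix classes of \cite{kl}, but it does not tell whether a given network is hard. Classifications of individual queries or features are known when every fact may have its own weight, notably the theorem of Dalvi and Suciu \cite{ds}. The reductions used there write an instance into the weights of the facts, which symmetry rules out.

In this paper we classify individual networks. Rules are quantifier-free and may have any number of variables. The network is fixed, and the input consists of the domain size in unary and the weights in binary. Thus a reduction may choose the weights, as in \cite{two,ordered}, whereas \cite{beame,kl} fix them.

Our first result, Theorem~\ref{thm:binary}, concerns vocabularies with unary and binary symbols. We allow the domain to be divided into a fixed number of sorts, on which the weights of facts may depend. This covers unary evidence and evidence of bounded Boolean rank \cite{rank}. We define a decidable property of networks, \emph{one-sidedness}. Roughly, it says that a binary fact interacts with third elements through at most one of its two ends. One-sided networks are in $\PT$, and \emph{every} other network is $\Pone$-hard. The algorithm uses familiar ingredients of lifted inference, so the theorem says that these ingredients are all that is available, unless $\Pone$ collapses.

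Our second result, Theorem~\ref{thm:graphs}, removes the sorts for networks over simple graphs. These networks are the exponential random graph models of statistics \cite{fs,cd}, whose normalizing constants are commonly regarded as intractable. Bannister, Devanny and Eppstein \cite{ergm} proved a dichotomy for them when particular tuples of vertices may receive weights of their own. We treat the usual homogeneous models with an edge weight. Such a model is $\Pone$-hard unless all its statistics are polynomials in the numbers of vertices and edges. The hard cases include the two-star model, whose only rule is $Rxy\wedge Rxz$.

We finally return to $\Uone$ and to relations of all arities. Theorem~\ref{thm:uone} shows that the tractability theorem of \cite{kl} is optimal in a strong sense. A rule can be freely added to $\Uone$ if its count is a polynomial in counts of $\Uone$-matrices, while four renamed copies of any other rule already give $\Pone$-hardness.

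All three lower bounds rest on one combinatorial construction. This is a family of self-similar bipartite graphs that are determined up to isomorphism by a \emph{constant} number of first and second moments of their degrees. The degrees in these graphs supply the coordinates needed to encode a computation.

\section{Preliminaries}

We write $[n]$ for $\{1,\dots,n\}$. The class $\Pone$ consists of the $\#\mathrm{P}$-functions with unary input \cite{valiant}. If they are all computable in polynomial time, then $\mathrm{E}=\mathrm{NE}$ \cite{book}. Reductions are polynomial time Turing reductions.

Vocabularies are finite and relational, without nullary symbols. Equality is a logical symbol. A \emph{fact} over a set $D$ is an expression $Ru_1\dots u_m$ with $u_i\in D$. Its \emph{span} is $\{u_1,\dots,u_m\}$, and it is \emph{proper} if the span has at least two elements. A model with domain $D$ makes each fact true or false, and we treat facts as $0/1$-valued variables. For a numerical function $g$ of such variables we put $\partial_e g=g|_{e=1}-g|_{e=0}$.

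A \emph{rule} is a quantifier-free formula $\varphi$, and $\#\varphi(\M)$ is the number of assignments to its variables that satisfy it in $\M$. A \emph{network} $\Delta$ is a finite list of rules. Its weighted model count over $D$ is
\begin{equation}\label{eq:Z}
\sum_{\M}\ \prod_{e\text{ true in }\M}w(e)\prod_{e\text{ false in }\M}\bar w(e)\ \prod_{\varphi\in\Delta}w_\varphi^{\,\#\varphi(\M)},
\end{equation}
where $\M$ ranges over the models with domain $D$, and $0^0=1$.

\subsection{Sorts and evidence}

Let $D$ be divided into possibly empty \emph{sorts} $D_1,\dots,D_k$. A \emph{block} is an orbit of facts under the permutations of $D$ that preserve the sorts. For fixed $k$, the number of blocks is bounded. The problem $\WF_k(\Delta)$ is to compute \eqref{eq:Z} when $w$ and $\bar w$ are constant on each block. Its input consists of the sizes of the sorts in unary and rational weights in binary. Zero weights express \emph{evidence}, by which we mean that some blocks are declared entirely true or entirely false.

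The \emph{signature} of $\M$ lists the numbers $\#\varphi(\M)$ for $\varphi\in\Delta$ and the \emph{block counts}, that is, the number of true facts in each block. The \emph{census} is the table giving the number of models with each signature. It has polynomial size. For $\bar w=1$, its entries are the coefficients of \eqref{eq:Z}, which is a polynomial of polynomial degree in boundedly many weights. By interpolation, $\WF_k(\Delta)$ is therefore equivalent to computing the census (cf.\ \cite{c2}). Positive integer weights suffice for this, and hence for our lower bounds.

\subsection{Types, tables and patterns}

The \emph{$1$-type} of an element $u$ records the truth values of the facts with span $\{u\}$. The \emph{table} of a pair $(u,v)$ of distinct elements records those of the facts with span $\{u,v\}$.

A \emph{homomorphism} from a finite model $F$ to $\M$ is a map that preserves $1$-types exactly, is injective on the span of each true proper fact, and sends each true proper fact to a true fact. Let $\hom(F,\M)$ be the number of homomorphisms. The \emph{components} of $F$ are those of the hypergraph formed by the spans of its true proper facts, and $\hom(F,\M)$ is the product of the corresponding numbers for the components. The next lemma is a variant of a standard expansion \cite{lovasz,cdm}.

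\begin{lemma}\label{lem:normal}
For every rule $\varphi$ there are unique integers $c_F$, indexed by isomorphism types and almost all zero, such that $\#\varphi(\M)=\sum_F c_F\hom(F,\M)$ for all $\M$. They can be computed from $\varphi$.
\end{lemma}

\begin{proof}
Let $\mathrm{inj}(F,\M)$ count injective homomorphisms. Split the satisfying assignments according to the equalities and facts that hold among the values, and write each negated proper fact $e$ as $1-e$. This expresses $\#\varphi$ as an integer combination of functions $\mathrm{inj}(F,\cdot)$. These functions are linearly independent. Indeed, a nontrivial combination is nonzero at a member of its support with the fewest elements and, subject to that, the fewest true proper facts.

Classifying homomorphisms by their kernels writes $\hom(F,\cdot)$ as $\mathrm{inj}(F,\cdot)$ plus a sum of functions $\mathrm{inj}(F',\cdot)$, where each $F'$ is a smaller quotient of $F$. This system is unitriangular, so it can be inverted over the integers.
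\end{proof}

The models $F$ with $c_F\neq0$ are the \emph{patterns} of $\varphi$. The patterns of a network are those of its rules.

\subsection{A refinement procedure}\label{sec:refine}

A rule has one weight, shared by all tuples. We now show that its count can nevertheless be split according to sorts. Define
\[
\#\varphi(\M;z_1,\dots,z_k)=\sum_F c_F\sum_{h:F\to\M}\ \prod_{v\in F}z_{\mathrm{sort}(h(v))},
\]
where $h$ ranges over homomorphisms. The \emph{refined signature} of $\M$ consists of these polynomials and the block counts. Call $\M$ \emph{transversal} if no true proper fact has two elements of the same sort in its span. The \emph{refined census} gives the number of transversal models with each refined signature.

The proof below counts fixed points of a $p$-group. This is a classical device, used for model counts in \cite{bs} and for modular counting complexity in \cite{fj}.

\begin{lemma}\label{lem:refine}
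Computing the refined census reduces to $\WF_k(\Delta)$.
\end{lemma}

\begin{proof}
Let $n=|D|$, and let $q$ bound the sizes of the patterns. The polynomials $\#\varphi(\M;z)$ have degree at most $q$ and coefficients of absolute value at most $Cn^q$, for a constant $C$. Take a prime $p>2Cn^q$ and put $P_j=p^{(q+1)^j}$. Form a domain $D'$ by replacing each element of sort $j$ by a \emph{fibre} of $P_j$ elements of that sort.

The \emph{blow-up} $\M'$ of a transversal model $\M$ on $D$ is the transversal model on $D'$ in which a fact with at most one element from each sort is true iff its projection is true in $\M$. A map into $\M'$ is a homomorphism iff its projection is. Hence
\[
\#\varphi(\M')=\#\varphi(\M;P_1,\dots,P_k).
\]
Distinct monomials of degree at most $q$ evaluate to distinct powers of $p$, so this integer determines the polynomial. Each block count of $\M'$ is that of $\M$ times a known factor. Thus the signature of $\M'$ and the refined signature of $\M$ determine each other.

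Let a cyclic group rotate each fibre. The product of these groups is a $p$-group acting on the transversal models over $D'$ with any given signature. The fibres rotate independently, so the fixed points are exactly the blow-ups. All other orbits have size divisible by $p$. Since transversality can be read from the block counts, the census over $D'$ gives the refined census over $D$ modulo $p$.

The entries sought have polynomially many bits. By the Chinese remainder theorem, polynomially many primes of polynomial magnitude determine them.
\end{proof}

We use the refined census as follows. Let $F$ be a pattern of $\varphi$. For a set $E$ of proper facts over the domain of $F$, let $F_E$ be the model with the same domain and $1$-types whose true proper facts are those in $E$. Put
\[
f_F=\sum_E c_{F_E}\,|\mathrm{Aut}(F_E)|\prod_{e\in E}e .
\]
Assign distinct sorts $\sigma(v)$ to the elements $v$ of $F$, and use evidence to give all elements of sort $\sigma(v)$ the $1$-type of $v$. Then the coefficient of $\prod_v z_{\sigma(v)}$ in $\#\varphi(\M;z)$ is
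\begin{equation}\label{eq:probe}
\sum_h f_F(h).
\end{equation}
Here $h$ ranges over the maps with $h(v)\in D_{\sigma(v)}$, and $f_F(h)$ is obtained by giving each variable $e$ the truth value of $h(e)$. Indeed, the contributing homomorphisms are the bijections onto the image of some such $h$, and each set $E$ is the image of the true proper facts of $F_E$ under $|\mathrm{Aut}(F_E)|$ type-preserving bijections.

A \emph{probe} is such an assignment in which all but two or three elements of $F$ receive new singleton sorts, and some variables of $f_F$ are fixed by evidence. If $e\neq e'$ are true proper facts of $F$, then $\partial_e\partial_{e'}f_F$ is a nonzero multilinear polynomial. So we can always fix the other variables in such a way that $ee'$ keeps a nonzero coefficient.

\section{Counting for binary vocabularies}

In this section, all relation symbols are unary or binary. Let $\mathcal A$ be the set of atoms $Rxy$ and $Ryx$ with $R$ binary. Tables are then the points of the cube $\{0,1\}^{\mathcal A}$.

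\subsection{Partitioning facts}

\begin{definition}
For $1$-types $\alpha,\beta$, the graph $\Gamma_{\alpha\beta}$ of a network has the nodes $\mathcal A\cup\{x,y\}$. Its edges are obtained as follows. Take any pattern and any distinct elements $u,v$ of it with $1$-types $\alpha,\beta$, and read $u$ as $x$ and $v$ as $y$.
\begin{enumerate}
\item Join any two atoms that are true of $(u,v)$.
\item If $u$ shares a true fact with an element outside $\{u,v\}$, join $x$ to every atom that is true of $(u,v)$. Do likewise for $v$ and $y$.
\end{enumerate}
The network is \emph{one-sided} if no $\Gamma_{\alpha\beta}$ contains a path from $x$ to $y$.
\end{definition}

By Lemma~\ref{lem:normal}, one-sidedness is decidable.

\begin{example}
Networks with two-variable rules are one-sided. So is the rule $Rxy\wedge Rxz\wedge Ay\to Az$, whose graphs have only the edges $\{x,Rxy\}$ and $\{y,Ryx\}$. Adding the rule $Rxy\to Ryx$ joins the two atoms and destroys one-sidedness. Neither the transitivity rule nor $Rxy\wedge Syz\to Tzu$ is one-sided.
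\end{example}

\begin{proposition}\label{prop:easy}
If $\Delta$ is one-sided, then $\WF_k(\Delta)$ is in $\PT$ for every $k$.
\end{proposition}

\begin{proof}
Sum, with multinomial coefficients, over the polynomially many choices of how many elements of each sort have each $1$-type. We may thus assume that all $1$-types are fixed.

Consider a fact on a pair $(u,v)$ with $1$-types $\alpha,\beta$. Its \emph{owner} is $u$ if its atom is connected to $x$ in $\Gamma_{\alpha\beta}$, is $v$ if its atom is connected to $y$, and is the set $\{u,v\}$ otherwise. This is well defined, because $\Delta$ is one-sided and $\Gamma_{\beta\alpha}$ is the mirror image of $\Gamma_{\alpha\beta}$.

Let $F_1,\dots,F_s$ be the components of patterns that have at least two elements. Every $\#\varphi(\M)$ is a known polynomial in the entries of the vector $(\hom(F_i,\M))_{i\le s}$. It suffices to compute the weighted generating polynomial of this vector.

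No two adjacent elements of $F_i$ both have further neighbours, since an atom would then be joined to both $x$ and $y$. So if $F_i$ has at least three elements, it is a star, and a homomorphism sends all its true proper facts to facts owned by the image of the centre. If $F_i$ has two elements, the images again have a common owner, by clause~1. Hence the vector is a sum of contributions of the owners, and each contribution depends only on the facts of its owner. The generating polynomial is therefore a product with one factor for each owner.

A pair owns boundedly many facts, so its factor is computed directly. For an element $u$, classify the other elements $v$ by sort, $1$-type and the values of the facts on $\{u,v\}$ owned by $u$. The number of homomorphisms of a star with its centre sent to $u$ is a product of sums of class sizes, and the same holds for two-element components. So the factor of $u$ is a multinomial sum over polynomially many vectors of class sizes. All the polynomials have $s$ variables and polynomial degree, and they can be multiplied in polynomial time.
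\end{proof}

\subsection{The hardness strategy}

The lower bound passes through two problems on graphs. Both have a fixed number of sorts, whose sizes are given in unary.

The problem $\Mom_k$ concerns bipartite graphs with sides $X=X_1\cup\dots\cup X_k$ and $Y=Y_1\cup\dots\cup Y_k$. The \emph{degree vector} of a vertex lists its numbers of neighbours in the $k$ opposite sorts. The \emph{moments} of the graph are the sums, over each sort, of each monomial of degree at most two in the degree vector. The task is to count the graphs with prescribed moments. There are polynomially many possibilities, so an oracle lets us impose any polynomial time condition on the moments. In particular, we can require an affine function $\ell$ of the degree vector to vanish on a sort, because $\sum\ell^2$ is a linear combination of moments.

The problem $\Paths_k$ has further sorts $U_1,\dots,U_k$ and $V_1,\dots,V_k$, with unions $U$ and $V$. It asks for the number of triples of edge sets $E\subseteq X\times Y$, $L\subseteq X\times U$ and $L'\subseteq Y\times V$ with a prescribed number of edges between any two sorts and, for all $i,j,l$, prescribed \emph{path numbers}
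\[
\sum_{x\in X_i,\,y\in Y_j,\,u\in U_l}E(x,y)L(x,u),
\qquad
\sum_{x\in X_i,\,y\in Y_j,\,v\in V_l}E(x,y)L'(y,v).
\]

We reduce a tiling problem to $\Mom$, then $\Mom$ to $\Paths$, and finally $\Paths$ to every network that is not one-sided.

\subsection{The relevant combinatorics}

We begin with a stability estimate. Its first step is the easy direction of the Gale--Ryser theorem \cite{gale,ryser}. Norms are Euclidean.

\begin{lemma}\label{lem:stable}
Consider a bipartite graph with sides $A$ and $B$, where $|A|=n$. Let $d_1\ge\dots\ge d_n$ be the degrees in $A$, and for $j\in[n]$ let $c_j$ be the number of vertices of $B$ of degree at least $j$. Suppose that $\rho\in\mathbb{R}^n$ satisfies $\|d\|^2=\langle\rho,c\rangle=\|\rho\|^2$. Then
\[
\|d-\rho\|\le 2\,\|c-\rho\|.
\]
If moreover $c=\rho$ and $\rho$ is strictly decreasing, then $d=\rho$ and each $y\in B$ is adjacent exactly to the $\deg(y)$ vertices of highest degree in $A$.
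\end{lemma}

\begin{proof}
We have
\[
\|d\|^2=\sum_{y\in B}\sum_{x\sim y}\deg(x)\le\sum_{y\in B}(d_1+\dots+d_{\deg(y)})=\langle d,c\rangle .
\]
Consequently
\[
\langle d-\rho,c-\rho\rangle=\langle d,c\rangle-\langle d,\rho\rangle\ge\|d\|^2-\langle d,\rho\rangle=\tfrac12\|d-\rho\|^2,
\]
and the Cauchy--Schwarz inequality gives the estimate. If $c=\rho$, then $d=\rho$, so the first inequality is tight for every $y$. This proves the last claim.
\end{proof}

We next define a bipartite graph $H_n$, called a \emph{ruler}. It has four \emph{layers} $R_0,\dots,R_3$, indexed modulo $4$, each a copy of $\{0,\dots,3n-1\}$. For $b\in\{0,1,2\}$, \emph{part} $b$ of a layer consists of the numbers $bn,\dots,bn+n-1$. A vertex $a$ in part $b$ of $R_{i+1}$ is joined to $a'\in R_i$ iff
\[
3(a-bn)+b+a'\ge 3n .
\]
The sort of a vertex is given by its layer, its part and its residue modulo $3$, so there are $36$ sorts. Direct counting gives the following.
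\begin{enumerate}
\item[(a)] A vertex $a$ in part $b$ of $R_{i+1}$ has $3(a-bn)+b$ neighbours in $R_i$.
\item[(b)] A vertex $a\in R_i$ has $\lfloor(a+b)/3\rfloor$ neighbours in part $b$ of $R_{i+1}$, and hence $a$ neighbours in $R_{i+1}$.
\end{enumerate}
Each third of a layer is thus compared with the whole preceding layer. We show that this makes any deviation shrink from one layer to the next.

\begin{lemma}\label{lem:ruler}
Every bipartite graph with the same sorts and moments as $H_n$ is isomorphic to $H_n$ by a unique sort-preserving map.
\end{lemma}

\begin{proof}
In such a graph, define the \emph{label} $a(v)$ of $v\in R_i$ to be its number of neighbours in $R_{i+1}$. Every affine equation that holds for the degree vectors of a sort of $H_n$ holds in our graph as well. So (a) holds with labels in place of numbers. Likewise, if the sort of $v\in R_i$ has residue $r$, then $v$ has $(a(v)-r)/3+\lfloor(r+b)/3\rfloor$ neighbours in part $b$ of $R_{i+1}$. This is an integer, so $a(v)\equiv r\pmod 3$ and (b) holds too.

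Let $a_0\le\dots\le a_{3n-1}$ be the labels in $R_i$. They lie in $\{0,\dots,3n\}$. Put
\[
W_i=\sum_j(a_j-j)^2,\qquad \varepsilon_i(t)=|\{j:a_j\ge t\}|-(3n-t).
\]
We claim that
\begin{equation}\label{eq:W}
W_i=\sum_{t=1}^{3n}\varepsilon_i(t)^2 .
\end{equation}
Consider the pairs $(j,t)$ with $0\le j<3n$ and $1\le t\le 3n$ that satisfy exactly one of $t\le a_j$ and $t\le j$, and give each the value $|2(t-j)-1|$. For fixed $j$, the values are the first $|a_j-j|$ odd numbers. For fixed $t$, they are the first $|\varepsilon_i(t)|$ odd numbers. Summing in both ways proves \eqref{eq:W}.

Apply Lemma~\ref{lem:stable} with $A$ equal to part $b$ of $R_{i+1}$, with $B=R_i$, and with $\rho_j=3(n-j)+b$. To check its hypothesis, note that $\langle\rho,c\rangle=\sum_{y\in B}(\rho_1+\dots+\rho_{\deg(y)})$. The summand is a quadratic polynomial in $\deg(y)$, because $\rho$ is an arithmetic progression. So both $\langle\rho,c\rangle$ and $\|d\|^2$ are determined by the moments. They therefore have the same values as in $H_n$, where $d=c=\rho$.

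By (b), $c_j-\rho_j=\varepsilon_i(3j-b)$. As $b$ and $j$ vary, $3j-b$ runs once through $[3n]$, so $\sum_b\|c-\rho\|^2=W_i$. By (a), the vertex $v$ of $A$ with the $j$-th highest degree has $d_j-\rho_j=3\bigl(a(v)-(bn+n-j)\bigr)$. Hence $\sum_b\|d-\rho\|^2$ is nine times the sum of squared differences in some matching of the labels of $R_{i+1}$ with $0,\dots,3n-1$. The increasing matching minimizes this sum. Therefore
\[
9W_{i+1}\le\sum_b\|d-\rho\|^2\le4\sum_b\|c-\rho\|^2=4W_i .
\]

Going once around the four layers shows that all $W_i$ vanish. So $c=d=\rho$ in every application of the lemma. The labels thus define a sort-preserving bijection onto $H_n$, which is an isomorphism by the last claim of Lemma~\ref{lem:stable}. It is unique because isomorphisms preserve labels.
\end{proof}

We use the following result of Kuang et al.\ \cite[Section~3.1]{two}. There is a finite alphabet, with horizontal and vertical compatibility relations and letters $t_1,\dots,t_4$, for which it is $\Pone$-hard to count the compatible $s\times s$ arrays with first row $t_1t_2t_3^mt_4^{s-m-2}$. Here $m\ge1$ and $s\geq m+3$ are given in unary.

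We restate this with Wang tiles, taking the first row to be the bottom one. Decorate each cell with its letter, the parities of its coordinates, whether it lies in the first column and, in the first row, the index of its letter among $t_1,\dots,t_4$. Colour each inner edge by its direction and the two adjacent decorations, and colour the boundary white. Let $T$ be the finite set of tiles that arise, and let $T_0$ consist of those with index $3$. All conditions on decorations are local. So the arrays correspond bijectively to the $T$-tilings of the square in which exactly the boundary is white and exactly $m$ tiles belong to $T_0$. No tile carries a non-white colour twice, and two tiles stacked along a non-white edge agree on whether their left sides are white.

\begin{proposition}\label{prop:moments}
$\Mom_k$ is $\Pone$-hard for some $k$.
\end{proposition}

\begin{proof}
Let $n=s^2$. Enumerate the polynomially many ways to prescribe the multiplicities of the tiles so that there are $n$ tiles in all, $m$ in $T_0$, $s$ with a white bottom side and $s$ with a white left side. For each of them, take a set $Z$ of $n$ vertices with one sort for each tile, of the prescribed size.

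We first explain how to equip $Z$ with an \emph{attribute}, by which we mean an arbitrary bijection $Z\to\{0,\dots,n-1\}$. Take new sorts and prescribe on them the moments of $H_n$, with $R_0$ on the side opposite to $Z$. By Lemma~\ref{lem:ruler}, they carry a ruler, and the number of possibilities is the product of the factorials of their sizes. Let $B$ be part $0$ of $R_0$, and allow $Z$ to have neighbours in this ruler only in $B$. Require each vertex of $B$ to have as many neighbours in $Z$ as in $R_1$. Require also that the squares of the degrees from $Z$ into $B$ sum to $\sum_{j<n}j^2$.

Lemma~\ref{lem:stable}, with $c_j=\rho_j=n-j$, shows that these degrees form a bijection onto $\{0,\dots,n-1\}$ and determine the edges between $Z$ and $B$. Every bijection $\pi$ occurs: join $z$ to $v\in B$ iff $\pi(z)+a(v)\ge n$.

Using separate rulers, give $Z$ an attribute $\pi$ and an attribute $\pi_\chi$ for every non-white colour $\chi$. Forbid all other edges. Require $\pi_\chi(z)-\pi(z)$ to be $1$, $-1$, $s$ or $-s$ if $\chi$ is, respectively, the right, left, top or bottom colour of the tile of $z$, and to be $0$ otherwise. These are affine equations on sorts. The total number of sorts is a constant.

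The attribute $\pi$ arranges the tiles in a word $\tau_0\dots\tau_{n-1}$ and determines the other attributes, which must be bijections. A permutation of $\{0,\dots,n-1\}$ whose displacements lie in $\{0,d,-d\}$ is a product of disjoint transpositions $(i,i+d)$, as one sees by repeatedly considering the least moved point. So the requirement on the word is that the right side of $\tau_i$ matches the left side of $\tau_{i+1}$, that the top of $\tau_i$ matches the bottom of $\tau_{i+s}$, and that sides with no such partner are white.

By the prescribed multiplicities, the white bottom sides are then exactly those of $\tau_0,\dots,\tau_{s-1}$. The white left side of $\tau_0$ propagates to all positions divisible by $s$, and there are no further white left sides. Thus the admissible words are exactly the desired tilings, read row by row. Each accounts for the same known number of graphs, namely the product of the factorials of the sizes of all sorts.
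\end{proof}

The path numbers contain no squares of degrees. We recover the squares as variances.

\begin{proposition}\label{prop:paths}
$\Paths_k$ is $\Pone$-hard for some $k$.
\end{proposition}

\begin{proof}
We reduce from $\Mom$. Let $Q_1,\dots,Q_r$ be all sums $\sum_v\ell(v)^2$, where $v$ ranges over one sort and $\ell$ is a sum of one or two coordinates of the degree vector. Together with the numbers of edges between sorts, they determine the moments of a graph $E$. Fix these edge numbers. We must find the joint distribution of $Q_1,\dots,Q_r$.

Suppose that $Q_l=\sum_{x\in X_i}\ell(x)^2$. Take a sort $U_l$ of size $m_l$ and put
\[
B_l=\sum_{x\in X_i}\ \sum_{u\in U_l}\bigl(2L(x,u)-1\bigr)\ell(x).
\]
For a sum over a sort of $Y$, use $V_l$ and $L'$ instead. Each $B_l$ is determined by the edge and path numbers. For fixed $E$, the average of $\exp(\sum_l\theta_lB_l)$ over all $L,L'$ is
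\[
\prod_l\prod_v\cosh\bigl(\theta_l\,\ell(v)\bigr)^{m_l}
=\prod_l\exp\Bigl(m_l\bigl(Q_l\theta_l^2/2+O(\theta_l^4)\bigr)\Bigr),
\]
where $v$ and $\ell$ are as in $Q_l$, and the $O$-terms do not depend on $m_l$. Hence the average of $\prod_lB_l^{2e_l}$ is a polynomial in $m_1,\dots,m_r$ of degree at most $e_l$ in $m_l$. Its coefficient at $\prod_lm_l^{e_l}$ is
\[
\prod_l\frac{(2e_l)!}{2^{e_l}\,e_l!}\,Q_l^{e_l}.
\]
The oracle evaluates the sum of these polynomials over $E$. Interpolation in the $m_l$ therefore gives $\sum_E\prod_lQ_l^{e_l}$ for all polynomially bounded exponents. The $Q_l$ are polynomially bounded integers and $r$ is constant, so Vandermonde inversion yields their joint distribution.
\end{proof}

\subsection{Defining the edges}

It remains to find, among the tables of an arbitrary network that is not one-sided, a bit that is visible from both ends. The following lemma isolates it.

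\begin{lemma}\label{lem:cube}
Let $f,f'$ be functions on a Boolean cube, with arbitrary ranges, that both depend on some common coordinate. Then there are a subcube $Q$ and distinct points $t,t'\in Q$ such that $f$ is constant on $Q\setminus\{t\}$, $f'$ is constant on $Q\setminus\{t'\}$, and neither is constant on $Q$.
\end{lemma}

\begin{proof}
Take a minimal subcube $Q$ on which $f,f'$ depend on a common coordinate. If $Q$ has two points, we are done. Otherwise write $Q=\{0,1\}^d\times\{0,1\}$ with $d\ge1$, the last coordinate being the common one, and call $\{z\}\times\{0,1\}$ the edge over $z$. By minimality, any such edge on which $f$ changes is antipodal to any on which $f'$ changes. We may thus assume that $f$ changes only on the edge over $\mathbf 0$, and $f'$ only on the edge over $\mathbf 1$.

For $z\ne\mathbf 1$, the edges over $\mathbf 0$ and $z$ span a proper subcube. On it, $f$ depends on every coordinate, since $f$ changes on the edge over $\mathbf 0$ and on no neighbouring edge. By minimality, $f'$ is constant there. Hence $f'$ is constant outside the edge over $\mathbf 1$. Symmetrically, $f$ is constant outside the edge over $\mathbf 0$.

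Each function deviates from its constant at some point. If $f$ and $f'$ deviated at points with the same last coordinate, both would depend on all coordinates of the facet containing these points, contradicting minimality. So each deviates at exactly one point.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $\Delta$ be a network over unary and binary symbols. If $\Delta$ is one-sided, then $\WF_k(\Delta)$ is in $\PT$ for every $k$. Otherwise $\WF_k(\Delta)$ is $\Pone$-hard for some $k$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:easy}. For the second, let $x,e_1,\dots,e_s,y$ be a path in some $\Gamma_{\alpha\beta}$. By Lemma~\ref{lem:refine} and Proposition~\ref{prop:paths}, it suffices to solve $\Paths$ from the refined census. Give the elements of $X$ the $1$-type $\alpha$ and those of $Y$ the $1$-type $\beta$. Write $t_{xy}$ for the table of $(x,y)\in X\times Y$.

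\smallskip\noindent
\emph{The probes.} The edge $\{x,e_1\}$ comes from a pattern $F$ with distinct elements $u,v,w$, in which $e_1$ is true of $(u,v)$ and some fact $e$ with span $\{u,w\}$ is true. Fix all variables of $f_F$ other than $e$ and those with span $\{u,v\}$, in such a way that $\partial_e\partial_{e_1}f_F$ remains nonzero. What is left has the form $g_0(t)+e\,h(t)$, where $t$ is the table of $(u,v)$ and $h$ depends on $e_1$.

Probe with $u,v,w$ assigned to $X_i,Y_j,U_l$, using the same singletons and fixed values for all $i,j,l$. The free facts corresponding to $e$ form a set $L\subseteq X\times U$. Two further probes, with $w$ assigned to a singleton and $e$ fixed to $0$ and to $1$, give the sums of $g_0(t_{xy})$ and $h(t_{xy})$ over each $X_i\times Y_j$. By \eqref{eq:probe}, the refined signature therefore determines
\begin{equation}\label{eq:sums}
\sum_{X_i\times Y_j}h(t_{xy})\qquad\text{and}\qquad\sum_{X_i\times Y_j\times U_l}h(t_{xy})L(x,u).
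\end{equation}
In the same way, the edge $\{e_s,y\}$ gives a function $h'$ that depends on $e_s$, a set $L'\subseteq Y\times V$, and the analogues of \eqref{eq:sums}.

Each edge $\{e_a,e_{a+1}\}$ gives a probe determining $\sum_{X\times Y}g_a(t_{xy})$ for some $g_a$ with $\partial_{e_a}\partial_{e_{a+1}}g_a\ne0$. A suitable integer combination $g$ of these functions satisfies
\begin{equation}\label{eq:ties}
\partial_{e_a}\partial_{e_{a+1}}g\neq0\qquad\text{for all }1\le a<s.
\end{equation}
Every proper fact fixed by a probe involves one of its own singletons or its own family $U$ or $V$, so the evidence is consistent. Declare all remaining proper facts false. A model now consists of the tables $t_{xy}$ and the sets $L,L'$. Further evidence can confine the tables to any subcube.

\smallskip\noindent
\textbf{Case 1.} The functions $h,h'$ depend on a common atom. Take $Q,t,t'$ from Lemma~\ref{lem:cube} and confine the tables to $Q$. The sums of $h$ and $h'$ tell how many pairs have the tables $t$ and $t'$. Keep only the models in which every pair has one of these two, and let $E$ be the set of pairs with table $t$. Both $h(t_{xy})$ and $h'(t_{xy})$ are nonconstant affine functions of $E(x,y)$. So \eqref{eq:sums}, its analogue and the block counts determine the edge and path numbers of $(E,L,L')$, as required.

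\smallskip\noindent
\textbf{Case 2.} The sets $I$ and $J$ of atoms on which $h$ and $h'$ depend are disjoint. Let $K=\mathcal A\setminus(I\cup J)$, and take indeterminates $\gamma$ and $\omega_e$ for $e\in\mathcal A$. Define a matrix with rows $a\in\{0,1\}^I$ and columns $b\in\{0,1\}^J$ by
\[
C(a,b)=\sum_{c\in\{0,1\}^K}\gamma^{g(a,b,c)}\prod_{e\in K}\omega_e^{c_e}.
\]

We claim that $C$ has rank at least two over the field of rational functions. Otherwise, by Gauss's lemma, the polynomial $\sum_t\gamma^{g(t)}\prod_{e\in\mathcal A}\omega_e^{t_e}$ factors over $\mathbb{Q}(\gamma)$ into two polynomials, one containing the variables of $I$ and the other those of $J$. It has degree one in each $\omega_e$, so the factors share no variable. Hence $\partial_e\partial_{e'}g=0$ whenever $e,e'$ belong to different factors. As $e_1\in I$ and $e_s\in J$, this contradicts \eqref{eq:ties}.

Let $f'(a)$ be row $a$ of $C$ up to scalar multiples. This function is not constant, and $h$ depends on every coordinate in $I$. Lemma~\ref{lem:cube} gives a subcube $Q_I$ with exceptional points $a$ for $h$ and $a'$ for $f'$. The function $h$ takes two values on $Q_I$. Add up the rows in $Q_I$ according to this value. One sum is row $a$. The other is row $a'$ plus a multiple of row $a$, so the two sums are independent. Repeat the argument with $h'$ and the columns of this two-row matrix. We obtain a subcube $Q_J$ and an invertible $2\times2$ matrix $M$.

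The entries of $M$ are nonzero and have positive coefficients. Substitute positive integers for the $\omega_e$ so that $\det M$ remains a nonzero function of $\gamma$. At $\gamma=1$ all entries of $C$ coincide, so $M$ has rank one. Hence
\[
\kappa(\gamma)=\frac{M_{00}M_{11}}{M_{01}M_{10}}
\]
is a nonconstant rational function.

Confine the tables to $Q_I\times Q_J\times\{0,1\}^K$. The two values of $h$ define a set $E\subseteq X\times Y$, and those of $h'$ define a set $E'$. The refined signature determines the edge numbers and the path numbers of $(E,L)$ and of $(E',L')$. Prescribe all of these as in the instance of $\Paths$, with the same edge numbers for $E$ and $E'$.

Weight each model by $\prod_{x,y}\gamma^{g(t_{xy})}\prod_{e\in K}\omega_e^{t_{xy}(e)}$, which is also determined by the refined signature. The models giving rise to a fixed $(E,E',L,L')$ have total weight
\[
\prod_{x,y}M_{E(x,y),E'(x,y)}
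=M_{00}^{|X||Y|}\Bigl(\frac{M_{10}}{M_{00}}\Bigr)^{|E|}\Bigl(\frac{M_{01}}{M_{00}}\Bigr)^{|E'|}\kappa^{|E\cap E'|}.
\]
We can thus evaluate the generating polynomial of $|E\cap E'|$ at $\kappa(1),\kappa(2),\dots$. Each value occurs boundedly often in this sequence, so we can interpolate. The coefficient of $\kappa^{|E|}$ counts the quadruples with $E=E'$, and this solves $\Paths$.
\end{proof}

\section{Weighted model counting for graphs}

In this section, models are simple graphs and proper facts are edges. Lemma~\ref{lem:normal} and formula \eqref{eq:probe} hold with the same proofs, patterns now being simple graphs. Let $e(G)$ be the number of edges of $G$. We consider the problem of computing
\begin{equation}\label{eq:ergm}
\sum_{G\text{ on }[n]}w^{e(G)}\prod_{\varphi\in\Delta}w_\varphi^{\,\#\varphi(G)}
\end{equation}
from $n$ and the weights. There are no sorts and no evidence.

Our plan is to create the sorts from fibres of different sizes. The difficulty is that we can no longer forbid edges inside fibres. We shall detect such edges with the help of additional fibres, whose own internal edges are handled by the following lemma. Positions in a word of length $\ell$ are numbered $0,\dots,\ell-1$.

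\begin{lemma}\label{lem:anchor}
Let $A$ be the graph on $(\mathbb{Z}/p)^\ell$ in which two words are adjacent iff the highest position where they differ is one of $i_1<\dots<i_s$. Put $Q=p^\ell$ and $Z_j=p^{i_j}$. For a graph $F$ with $r\ge1$ vertices, $\hom(F,A)$ is given by an integer polynomial in $p,Q,Z_1,\dots,Z_s$ that depends only on $F$ and $s$ and has the following properties.
\begin{enumerate}
\item It is divisible by $Q$, homogeneous of degree $r$ in $Q,Z_1,\dots,Z_s$, and of degree at most $r$ in $p$.
\item It is $Q^r$ if $F$ has no edges, and is divisible by $p-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The edgeless case is clear. For each $j$, partition the words by their letters at positions $>i_j$, and also by their letters at positions $\ge i_j$. Together with the trivial partition, these form a chain with class sizes $Q,pZ_s,Z_s,\dots,pZ_1,Z_1$. Two words are adjacent iff, for some $j$, they share a class of size $pZ_j$ but not its subclass of size $Z_j$.

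Classify $r$-tuples by which entries share a class at each level. This determines whether the tuple is a homomorphism. Count the tuples of one kind by choosing the entries in turn. The first has $Q$ choices. A later entry must lie in a specified class, of size $S$ say. Unless this is at the finest level, it must also avoid a specified number $m$ of subclasses of the next size $S'$. It thus has $S$ or $S-mS'$ choices. If $F$ has an edge, then at some step a class of size $pZ_j$ receives its second occupied subclass, which contributes the factor $(p-1)Z_j$.
\end{proof}

\begin{lemma}\label{lem:nosorts}
Let $N=\sum_Fc_F\hom(F,\cdot)$ be a nonzero integer combination in which every pattern has a vertex of degree at least two, and fix $k$. Computing the refined census of $N$ for $k$ sorts reduces to counting the graphs with a given number of vertices and given values of $e$ and $N$.
\end{lemma}

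\begin{proof}
Let $q\ge3$ be the largest size of a pattern. Take a pattern on $[q]$ with edges $12$ and $13$, and let $f$ be its polynomial from Section~\ref{sec:refine}. Then $f$ is invariant under permutations of $[q]$, and $\partial_{12}f$ depends on the edge $13$. So we can fix a graph $K$ on $\{3,\dots,q\}$ for which $\partial_{12}f$ becomes a nonconstant symmetric function $\delta(\tau,\tau')$ of the neighbourhoods $\tau,\tau'\subseteq\{3,\dots,q\}$ of $1$ and $2$. Choose $\tau,\tau'$ with
\begin{equation}\label{eq:delta}
\delta(\tau,\tau')\ne\delta(\tau',\tau').
\end{equation}
They exist, since otherwise symmetry would make $\delta$ constant.

\smallskip\noindent
\emph{The domain.} Let the given sorts have sizes $n_1,\dots,n_k$, with sum $n\geq1$. Let $p$ be a prime larger than a sufficiently large constant times $n^q$. Put $d=3q+3$ and $P_j=p^{d^j}$. We use classes $C_1,\dots,C_m$, where $m=k+k(q-2)$. A fibre of $C_j$ is a copy of $(\mathbb{Z}/p)^{d^j}$. For $j\le k$, the class $C_j$ has $n_j$ fibres. Each remaining class has one fibre and is called an \emph{anchor}.

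Name the anchors $(i,v)$ with $i\in[k]$ and $3\le v\le q$. We declare $(i,v)$ to be \emph{linked} to the following classes, and to no others: the anchors $(i,v')$ such that $vv'$ is an edge of $K$; the class $C_i$, if $v\in\tau$; and the classes $C_j$ with $j\in[k]\setminus\{i\}$, if $v\in\tau'$.

On each fibre, consider the maps that add to each letter an amount depending only on the letters at higher positions. They form a transitive $p$-group. We call a graph \emph{invariant} if it is fixed by the product of these groups. Modulo $p$, the oracle counts the invariant graphs with given values of $e$ and $N$.

In an invariant graph, two fibres are joined completely or not at all. Inside a fibre of size $P$, the orbit of a pair is determined by the highest position $h$ where the words differ and by their difference there, up to sign. For each $h$ there are $(p-1)/2$ orbits, each with $Pp^h$ pairs. We now decode $e(G)$ and $N(G)$ for an invariant graph $G$.

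\smallskip\noindent
\emph{Decoding $e(G)$.} Let $T_j$ be the number of edges inside $C_1\cup\dots\cup C_j$ that meet $C_j$. It is a multiple of $P_j$, and $T_1+\dots+T_j<P_{j+1}$. So $e(G)$ determines every $T_j$. If $C_j$ is an anchor, then
\[
T_j/P_j=\sum_h\nu_h\,p^h+\sum_{i<j}\mu_iP_i,
\]
where $\nu_h\le(p-1)/2$ counts its internal orbits of edges at position $h$, and $\mu_i\le n$ counts the fibres of $C_i$ joined to it. No carries occur in base $p$.

Call $G$ \emph{anchored} if, for every anchor $C_j$, the digit of $T_j/P_j$ at position $d^i$ is as large as possible when $i<j$ and $C_i$ is linked to $C_j$, and all other digits vanish. This can be read from $e(G)$. It holds iff each anchor is joined completely to the classes linked to it, has no other outside neighbours, and induces the graph of Lemma~\ref{lem:anchor} for the positions $d^i$ just mentioned. It leaves the invariant graph $G'$ induced on $C_1\cup\dots\cup C_k$ arbitrary.

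\smallskip\noindent
\emph{Decoding $N(G)$.} Let $G$ be anchored. Classify the homomorphisms from a pattern by the vertices sent to each anchor and by their restriction to the vertices sent to $G'$. Each kind contributes a product of polynomials from Lemma~\ref{lem:anchor}. Substitute the numerical values of $p,P_1,\dots,P_k$. This writes $N(G)$ as a polynomial of degree at most $q$ in the anchor sizes $P_{k+1},\dots,P_m$. Its coefficients are integers of absolute value $O((pnP_k)^q)$, hence less than $P_{k+1}/2$. Its monomials evaluate to distinct powers of $P_{k+1}$. So $N(G)$ determines all the coefficients. The constant one is $N(G')$.

Fix $i\in[k]$, and consider the coefficient of the product of the sizes of the anchors $(i,3),\dots,(i,q)$. By property~1, a contributing term uses no other anchor and sends at least $q-2$ vertices to anchors. The terms that send no edge into $G'$ contribute a known amount, independent of $G'$. Every other term sends exactly two vertices into $G'$, onto an edge. By homogeneity, the total contribution of an edge of $G'$ is a fixed polynomial $a_r(p)$, where $r\in\{0,1,2\}$ is the number of its ends in $C_i$.

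Formally set $p=1$ in these polynomials. By property~2, only the terms with exactly one vertex in each of the $q-2$ anchors survive. They count, with the coefficients $c_F$, the bijective homomorphisms from patterns of size $q$ that use the given edge. Thus $a_0(1)=\delta(\tau',\tau')$ and $a_1(1)=\delta(\tau,\tau')$. By \eqref{eq:delta}, $a_1-a_0$ is a nonzero polynomial, so it does not vanish at our large prime $p$.

Let $e_{ij}$ be the number of edges between $C_i$ and $C_j$, and $e_{ii}$ the number inside $C_i$, for $i,j\in[k]$. Since $e(G')=T_1+\dots+T_k$ is known, we have determined
\begin{equation}\label{eq:response}
\bigl(a_2(p)-a_0(p)\bigr)e_{ii}+\bigl(a_1(p)-a_0(p)\bigr)\sum_{j\ne i}e_{ij}.
\end{equation}
We recover all $e_{ij}$ by induction on $i$. Suppose that the $e_{ji}$ with $j<i$ are known. Then $T_i$ gives $e_{ii}$, and \eqref{eq:response} gives $\sum_{j>i}e_{ij}$. This sum determines its terms, by the divisibility argument used for the $T_j$.

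\smallskip\noindent
\emph{Conclusion.} From $e(G)$ and $N(G)$ we can decide whether an invariant graph $G$ is anchored and has $e_{ii}=0$ for all $i\le k$. Such graphs correspond bijectively to the transversal graphs $\M$ on the given sorts, with $G'$ the blow-up of $\M$. The numbers $e_{ij}$ and $N(G')$ determine the refined signature of $\M$, as in Lemma~\ref{lem:refine}. Pairs of values attained by no invariant graph contribute zero modulo $p$. So the oracle gives the refined census modulo $p$, and the Chinese remainder theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:graphs}
Let $\Delta$ be a network over simple graphs. If every $\#\varphi$ with $\varphi\in\Delta$ is a polynomial in the numbers of vertices and edges, then computing \eqref{eq:ergm} is in $\PT$. Otherwise it is $\Pone$-hard.
\end{theorem}

\begin{proof}
In the first case, sum over the number of edges.

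A pattern of maximum degree at most one contributes a monomial in $n$ and $2e(G)$. So in the second case, some rule $\varphi$ has a pattern $F$ with two edges $uv$ and $uw$. Let $N$ be the part of the expansion of $\#\varphi$ formed by the patterns with a vertex of degree at least two. It differs from $\#\varphi$ by a polynomial in $n$ and $e(G)$. Interpolating \eqref{eq:ergm} thus gives the oracle of Lemma~\ref{lem:nosorts}, and hence the refined census of $N$.

Fix all variables of $f_F$ except $uv$ and $uw$ so that their product keeps a nonzero coefficient. Probe with $u,v,w$ assigned to $X_i,Y_j,U_l$, and, using other singletons, to $Y_j,X_i,V_l$. Forbid all remaining edges. The free edges form the sets $E,L,L'$. The terms of degree at most one in \eqref{eq:probe} are known from the block counts, so the probes give the path numbers. Proposition~\ref{prop:paths} now applies.
\end{proof}

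For example, in a graph with $m$ edges and $s$ two-edge paths, the rule $Rxy\wedge Rxz$ has the count $2s+2m$. Its only pattern is the two-edge path. So counting the graphs on $[n]$ with given $m$ and $s$ is $\Pone$-hard. With the triple $(n,m,s)$ coded by one unary number, this problem belongs to $\Pone$ and is therefore $\Pone$-complete.

\section{Counting beyond $\Uone$}

We now admit symbols of all arities. A \emph{$\Uone$-matrix} is a Boolean combination of equalities, atoms with one variable, and atoms that all have one and the same set of variables. The fragment $\Uone$ contains all conjunctions of universal closures of such matrices; see \cite{kl} for the full definition. Kuusisto and Lutz \cite{kl} proved that $\WF$ is in $\PT$ for every sentence of $\Uone$. Their algorithm evaluates polynomially many products of polynomially bounded powers of fixed polynomials in the weights. It therefore remains polynomial when the weights are part of the input.

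For a sentence $\psi$ and a network $\Delta$, let $\WF(\psi,\Delta)$ be the problem of computing \eqref{eq:Z} with the sum restricted to models of $\psi$. Here there are no sorts, and the weight of a fact depends only on its relation symbol.

Call a rule \emph{uniform} if, in each of its patterns, any two true proper facts have equal or disjoint spans. A \emph{copy} of a rule is obtained by renaming its relation symbols with fresh ones.

\begin{theorem}\label{thm:uone}\leavevmode
\begin{enumerate}
\item If all rules of $\Delta$ are uniform, then $\WF(\psi,\Delta)$ is in $\PT$ for every sentence $\psi$ of $\Uone$.
\item If $\varphi$ is not uniform, then $\WF(\psi,\Delta)$ is $\Pone$-hard for some sentence $\psi$ of $\Uone$ and some network $\Delta$ consisting of at most four copies of $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first claim, let $F$ be a component of a pattern. Each of its true proper facts spans all of $F$. So $\hom(F,\M)$ counts the tuples satisfying a $\Uone$-matrix $\chi_F(\bar x)$, and $\forall\bar x\,(Z_F\bar x\leftrightarrow\chi_F)$ is in $\Uone$ for a fresh symbol $Z_F$. Add these sentences to $\psi$ and interpolate in the weights of the $Z_F$, using the algorithm of \cite{kl}. This gives the total fact weight of the models of $\psi$ for each vector of values $\hom(F,\M)$. Every rule count is a polynomial in that vector.

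For the second claim, a sentence $\psi$ of $\Uone$ can say that fresh unary predicates divide the domain into sorts, and it can define a fresh symbol for each block. It can also \emph{tie} two blocks whose facts have one element from each of the same sorts, by requiring facts with the same span to agree. Interpolation and division by a multinomial coefficient give the census of the models that respect the ties. Ties are invariant under permutations of each sort, and they hold in a blow-up iff they hold in the original model. So the proof of Lemma~\ref{lem:refine} gives the refined census of these models. We use it to solve $\Paths$.

Some pattern $F$ of $\varphi$ has true proper facts $e,e'$ whose spans $S,S'$ meet and satisfy $S\not\subseteq S'$. Choose $u\in S\cap S'$, $v\in S\setminus S'$ and $w\in S'\setminus\{u\}$. Fix all other variables of $f_F$ so that $ee'$ keeps a nonzero coefficient. We use one copy of $\varphi$ for each probe, expanded over its own vocabulary. The probes can then share their singleton sorts without conflicts of evidence. Together with the block counts, each probe determines the sum of $ee'$ for every triple of sorts assigned to $u,v,w$. All facts not mentioned are declared false.

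Assign $u,v,w$ to the sorts of $X,Y,U$. The facts corresponding to $e'$ form a set $L\subseteq X\times U$. If $w\notin S$, the facts corresponding to $e$ form a set $E\subseteq X\times Y$, and the probe gives the path numbers of $(E,L)$.

If $w\in S$, they form a set $T\subseteq X\times Y\times U$. Take a second copy, with $u,v,w$ assigned to the sorts of $X,U,Y$. Its facts corresponding to $e$ have the same spans as those forming $T$, and we tie them to $T$. Its facts corresponding to $e'$ form a set $E\subseteq X\times Y$. The second probe lets us require
\[
\sum T(x,y,z)E(x,y)=\sum T(x,y,z)=\sum E(x,y),
\]
all sums being over $(x,y,z)\in X\times Y\times U$. This says that $T=E\times U$. The first probe then gives the path numbers of $(E,L)$.

Repeat the construction with $Y,X,V$ in place of $X,Y,U$. This gives sets $E',L'$ and their path numbers. The facts forming $E$ and $E'$ have the same spans, so we can tie them. Every triple $(E,L,L')$ now corresponds to exactly one model, and Proposition~\ref{prop:paths} completes the proof.
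\end{proof}

The proof of the first claim shows that the count of a uniform rule is a polynomial in counts of $\Uone$-matrices. Conversely, all true proper facts in a pattern of a $\Uone$-matrix have the same span, and multiplying counts forms disjoint unions of patterns. By Lemma~\ref{lem:normal}, this property therefore characterizes the uniform rules.

\section{Conclusions}

We have classified quantifier-free Markov logic networks over binary vocabularies with sorts, over simple graphs without sorts, and as extensions of $\Uone$ in all arities. Our reductions vary the weights, and the complexity for particular fixed weights remains open. So does the classification of individual networks of higher arity.

For directed relations without sorts, the criterion must differ from one-sidedness. Let $\theta$ be $Rxy\leftrightarrow Ryx$, and let $\theta'$ be $(\theta\wedge Sxy)\vee(\neg\theta\wedge Syx)$. These formulae share atoms, yet they are independent when $Sxy$ and $Syx$ have the same weights. A network in which one end of a pair sees only $\theta$ and the other sees only $\theta'$ can then be evaluated as in Proposition~\ref{prop:easy}. It would be interesting to know whether such independence is the only further source of tractability.

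\end{document}
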